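\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,latexsym,enumerate}

\newtheorem{example}{Example}[section]
\newtheorem{Def}[example]{Definition}
\newtheorem{prop}[example]{Proposition}
\newtheorem{Theo}[example]{Theorem}
\newtheorem{cor}[example]{Corollary}
\newenvironment{prf}{\noindent{\bf Proof}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\large\bf COVERING GROUPS OF NON-CONNECTED TOPOLOGICAL GROUPS
BY LIFTING THE MULTIPLICATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Throughout, $X$ is a locally path connected, semi-locally simply
connected topological group with identity $e$. When $X$ is connected,
there is a familiar way to make its universal cover into a group: one
lifts the multiplication, and obtains the associative law from the
uniqueness of lifts.

When $X$ is not connected there is an obstruction in
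$H^3(\pi_0X,\pi_1(X,e))$, found by Taylor~\cite{Ta2}. Brown and
Mucuk~\cite{BM} asked, more generally, which morphisms of groups
$\theta\colon\Phi\to\pi_0X$ are induced on components by a simply
connected covering group of $X$. Their main theorem
\cite[Theorem 5.4]{BM} says that this happens exactly when a class
$k({\cal M},\theta)\in H^3_\theta(\Phi,\pi_1(X,e))$ is zero, and that
the covering groups are then classified by $H^2_\theta(\Phi,\pi_1(X,e))$.

Our aim is to prove this theorem by the same means as the connected
case. The point is that the underlying \emph{space} of the required
group is known beforehand: it is a disjoint union $Y$ of universal
covers of components of $X$, one for each element of $\Phi$. The
multiplication of $X$ always lifts to $Y$, any two lifts differ by a
2-cochain, and an associative lift is automatically a topological group
structure (section 2). The two bracketings of a triple product differ by
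a 3-cocycle, and the relevant automorphisms of $Y$ are the 1-cochains.
This gives both parts of the theorem (Theorem~\ref{main}). Section 4
obtains from the same argument the extension
\cite[Theorem 6.3]{BM} to coverings which are not simply connected,
together with their classification.

The earlier proofs known to us first solve an extension problem for
abstract groups, and then return to topology. Taylor relies on his
theory of compound extensions~\cite{Ta1}. Brown and Mucuk pass from
coverings to group-groupoids, then to crossed modules, and apply the
exact sequence of a fibration of crossed complexes. Quang, Cuc and
Thuy~\cite{QCT} redo the algebraic step with Gr-functors and factor
sets. For $\theta={\rm id}$, Rumynin, Vakhrameev and
Westaway~\cite{RVW} deduce the existence statement from an exact
sequence of Ratcliffe, Huebschmann and Wu, and quote \cite{BM,Ta2} for
the bijection with $H^2$. The most elementary version of this route is
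Schreier's theory of non-abelian factor sets, which is set out for
crossed modules by Pirashvili~\cite{Pi} and for Lie groups by
Neeb~\cite{Ne}. One then has to construct a crossed product, make it a
topological group covering $X$, show that all covering groups arise in
this way, and follow the effect of changing both the section and the
factor set.

The proof below uses no extension theory, constructs no crossed product,
and needs no normalisation of cochains. It assumes only the lifting and
existence theorems for covering spaces. A factor set occurs in just one
calculation (Proposition~\ref{identify}), whose purpose is to recognise
the obstruction as the class named in \cite{BM}. That this class is well
defined comes out of the argument as well.

Several of the ideas have earlier sources. The view of an extension as a
family of torsors with an associative product is due to
Grothendieck~\cite{Gr}; see also Breen~\cite{Bre}. The derivation of a
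3-cocycle from a failure of associativity goes back to Eilenberg and
Mac Lane~\cite{EM}, and appears in the form of the pentagon identity in
Sinh's thesis~\cite{Si}. In \cite{RVW}, Taylor's class is identified
with the associator of a skeletal 2-group. Closest in technique is the
recent work of Bonzio and Loi~\cite{BL}, who use deck transformations to
measure and correct the associativity defect of a lifted multiplication
on the connected universal cover of a topological semigroup. What is
offered here is the proof; the theorems belong to Taylor and to Brown
and Mucuk.

\section{Paths and coverings}

As in \cite{BM}, a space is \emph{simply connected} if each of its
components is so, and a covering map may miss some components of its
base. All spaces that occur are locally path connected, so their
components are open and path connected. We use the following standard
facts on coverings $p\colon Y\to X$ (Hatcher~\cite[\S1.3]{Ha}).

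\begin{enumerate}
\item[(C1)] Paths and homotopies lift, with a prescribed initial lift.
Two lifts of a map with connected domain coincide if they agree at one
point. A loop at $p(y)$ lifts to a loop at $y$ if and only if its class
lies in $p_*\pi_1(Y,y)$.
\item[(C2)] For connected $Z$, a map $\phi\colon(Z,z)\to(X,p(y))$ has a
lift taking $z$ to $y$ if and only if
$\phi_*\pi_1(Z,z)\subseteq p_*\pi_1(Y,y)$.
\item[(C3)] Every subgroup of $\pi_1(X,x)$ is $p_*\pi_1(Y,y)$ for a
connected pointed covering of the component of $x$, and this covering is
unique up to homeomorphism over $X$.
\end{enumerate}

Let $M$ be the group, under pointwise multiplication, of homotopy
classes rel end points of paths in $X$ starting at $e$. Taking the final
point gives a morphism $\mu\colon M\to X$, and $X$ acts on $M$ by
${}^x[\lambda]=[x\lambda x^{-1}]$. These data form the crossed module
called $\cal M$ in \cite{BM}. The kernel of $\mu$ is the abelian group
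$A=\pi_1(X,e)$, which we write additively in formulae involving no other
elements of $M$. For $a\in A$ the element ${}^xa$ depends only on the
component of $x$, so $A$ is a $\pi_0X$-module.

Let $p\colon Y\to X$ be any covering. For $m=[\lambda]\in M$ and
$y\in Y$, let $m\cdot y$ be the final point of the lift, starting at
$y$, of the path $t\mapsto\lambda(t)p(y)$. Thus
$p(m\cdot y)=\mu(m)p(y)$.

\begin{prop}\label{action}
This is an action of $M$ on $Y$ by homeomorphisms. Its orbits are the
components of $Y$, and the stabiliser of $y$ is the subgroup of $A$
which right translation by $p(y)$ carries onto $p_*\pi_1(Y,y)$.
Further, any continuous map $Y\times Y\to Y$, $(y,z)\mapsto yz$, with
$p(yz)=p(y)p(z)$ satisfies
\begin{equation}\label{rule}
(m\cdot y)z=m\cdot(yz),\qquad y(m\cdot z)=({}^{p(y)}m)\cdot(yz).
\end{equation}
\end{prop}

\begin{prf}
In the square $(r,t)\mapsto\lambda(r)\lambda'(t)p(y)$, the diagonal is
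homotopic to the side $r=0$ followed by the side $t=1$. Hence
$(mm')\cdot y=m\cdot(m'\cdot y)$, and clearly $1\cdot y=y$. Continuity
in $y$ follows on lifting the homotopy $(t,y)\mapsto\lambda(t)p(y)$.
Every path $\gamma$ starting at $y$ is one of the lifts in question,
namely that for $\lambda(t)=p(\gamma(t))p(y)^{-1}$. This gives the
orbits, and (C1) gives the stabilisers.

If $\gamma$ is the path defining $m\cdot y$, then $\gamma(t)z$ starts at
$yz$ and lies over $\lambda(t)p(yz)$. If $\gamma$ is the path defining
$m\cdot z$, then $y\gamma(t)$ starts at $yz$ and lies over
$p(y)\lambda(t)p(y)^{-1}p(yz)$. Putting $t=1$ gives \eqref{rule}.
\end{prf}

\section{Multiplications on coverings}

Fix a morphism of groups $\theta\colon\Phi\to\pi_0X$. It makes $A$ a
$\Phi$-module, with action written $(g,a)\mapsto ga$. An
\emph{$n$-cochain} is any function $\Phi^n\to A$.

\begin{Def}{\em
A \emph{realisation} of $\theta$ is a morphism of topological groups
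$p\colon\tilde X\to X$ which is a covering map, together with an
isomorphism $\alpha\colon\pi_0\tilde X\to\Phi$ such that
$\theta\alpha=\pi_0(p)$. An \emph{isomorphism} of realisations is an
isomorphism of topological groups which commutes with the maps $p$ and
$\alpha$.}
\end{Def}

This is the notion of isomorphism used in \cite{BM}, where equivalences
induce the identity on $\Phi$.

For each $g\in\Phi$ let $Y_g$ be a universal cover of the component
$\theta(g)$ of $X$, and put
\[ p\colon Y=\bigsqcup_{g\in\Phi}Y_g\longrightarrow X. \]
This is a covering map, because a connected open set whose loops
contract in $X$ is evenly covered by all the $Y_g$. A \emph{fibre of
$Y_g$} will mean its fibre over a point of $\theta(g)$. Simple
connectivity enters the argument only through three properties, which
are immediate from Proposition~\ref{action}, (C2) and (C3) respectively.

\begin{enumerate}
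\item[(Y1)] The group $A$ acts freely and transitively on each fibre of
each $Y_g$.
\item[(Y2)] The map $Y_g\times Y_h\to X$, $(y,z)\mapsto p(y)p(z)$, lifts
to $Y_{gh}$, and the value of the lift at one point may be chosen freely
in the appropriate fibre.
\item[(Y3)] Every simply connected realisation of $\theta$ is
homeomorphic over $X$ to $Y$, with the component $\alpha^{-1}(g)$ going
to $Y_g$.
\end{enumerate}

From (Y1) and the uniqueness of lifts we obtain the principle which
produces all our cochains:
\begin{enumerate}
\item[$(\star)$] \emph{If $Z$ is connected and non-empty, and
$u,v\colon Z\to Y_g$ are continuous maps with $pu=pv$, then $u=a\cdot v$
for a unique $a\in A$.}
\end{enumerate}

\begin{Def}{\em
A \emph{multiplication} on $Y$ is a continuous map $(y,z)\mapsto yz$
from $Y\times Y$ to $Y$ such that $p(yz)=p(y)p(z)$ and
$Y_gY_h\subseteq Y_{gh}$. It is not required to be associative or to
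have an identity.}
\end{Def}

\begin{prop}\label{lifts}
Multiplications on $Y$ exist. If $(y,z)\mapsto yz$ is one of them, then
the formula
\[ y*_cz=c(g,h)\cdot(yz)\qquad(y\in Y_g,\ z\in Y_h) \]
gives a bijection $c\mapsto *_c$ from 2-cochains to multiplications.
\end{prop}

\begin{prf}
Apply (Y2) and $(\star)$ to each component $Y_g\times Y_h$ of
$Y\times Y$.
\end{prf}

\begin{prop}\label{group}
An associative multiplication makes $Y$ a topological group, and hence a
realisation of $\theta$ with $\alpha(Y_g)=g$.
\end{prop}

\begin{prf}
Let $y\in Y_g$ and $w\in Y_l$. A solution $z$ of $yz=w$ has to lie in
the fibre of $Y_{g^{-1}l}$ over $p(y)^{-1}p(w)$. Take any $z_0$ in this
fibre. Then $yz_0$ and $w$ are in the same fibre of $Y_l$, and
$y(a\cdot z_0)=(ga)\cdot(yz_0)$ by \eqref{rule}. So (Y1) shows that
there is exactly one solution. The other formula in \eqref{rule} does
the same for the equation $zy=w$. A non-empty semigroup in which all
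these equations are soluble is a group.

The continuous bijection $S(y,z)=(y,yz)$ of $Y\times Y$ lies over the
homeomorphism $(x,x')\mapsto(x,xx')$ of $X\times X$. It is therefore a
local homeomorphism, and so a homeomorphism. Since
$(y,y^{-1})=S^{-1}(y,1)$, inversion is continuous.
\end{prf}

\section{Associativity and cohomology}

We write $H^n_\theta(\Phi,A)$ for the cohomology of the cochains under
the usual coboundary $\delta$. In the degrees we need, this is
\begin{align*}
\delta b(g,h)&=g\,b(h)-b(gh)+b(g),\\
\delta c(g,h,l)&=g\,c(h,l)-c(gh,l)+c(g,hl)-c(g,h),\\
\delta k(g,h,l,n)&=g\,k(h,l,n)-k(gh,l,n)+k(g,hl,n)-k(g,h,ln)+k(g,h,l).
\end{align*}
In this section $y,z,w,v$ denote points of $Y_g,Y_h,Y_l,Y_n$
respectively.

Given a multiplication, $y(zw)$ and $(yz)w$ define two maps
$Y_g\times Y_h\times Y_l\to Y_{ghl}$ with the same projection to $X$. By
$(\star)$ there is a unique 3-cochain $k$, the \emph{associator}, such
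that
\[ y(zw)=k(g,h,l)\cdot\bigl((yz)w\bigr). \]
The multiplication is associative if and only if $k=0$.

\begin{prop}\label{assoc}
The associator $k$ is a cocycle, and the associator of $*_c$ is
$k+\delta c$.
\end{prop}

\begin{prf}
Rebracket $y(z(wv))$ as $((yz)w)v$, first by way of $(yz)(wv)$, and then
by way of $y((zw)v)$ and $(y(zw))v$. By \eqref{rule} and (Y1),
\[ k(g,h,ln)+k(gh,l,n)=g\,k(h,l,n)+k(g,hl,n)+k(g,h,l), \]
that is, $\delta k=0$. The second assertion follows from
\begin{align*}
y*_c(z*_cw)&=\bigl(c(g,hl)+g\,c(h,l)\bigr)\cdot\bigl(y(zw)\bigr),\\
(y*_cz)*_cw&=\bigl(c(gh,l)+c(g,h)\bigr)\cdot\bigl((yz)w\bigr),
\end{align*}
which again hold by \eqref{rule}.
\end{prf}

We now recall the definition of $k({\cal M},\theta)$; compare
K.S.~Brown~\cite[IV.5]{Bro}. Choose points $s(g)$ in the components
$\theta(g)$, and elements $f(g,h)\in M$ with
\begin{equation}\label{sf}
s(g)s(h)=\mu(f(g,h))\,s(gh).
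\end{equation}
Define $\kappa(g,h,l)$ by the equation in $M$
\begin{equation}\label{kappa}
{}^{s(g)}\!f(h,l)\,f(g,hl)=\kappa(g,h,l)\,f(g,h)\,f(gh,l).
\end{equation}
Applying $\mu$ shows that $\kappa$ has values in $A$. The
\emph{obstruction class} $k({\cal M},\theta)$ is the class of $\kappa$.
In \cite[\S5]{BM} this definition is phrased in terms of a morphism over
$\theta$ from the standard crossed resolution of $\Phi$ to the complex
$A\to M\to X$. The values of that morphism on the generators $[g]$,
$[g,h]$, $[g,h,l]$ are $s$, $f$, $\kappa$, and \eqref{sf},
\eqref{kappa} express its compatibility with boundaries. (We write
actions on the left. Other conventions may reverse the sign of the
class, which affects none of the theorems.)

\begin{prop}\label{identify}
For any choice of $s$ and $f$, the cochain $\kappa$ is the associator of
a multiplication on $Y$. Hence $\kappa$ is a cocycle, its class
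$k({\cal M},\theta)$ is independent of the choices, and the associator of
every multiplication represents this class.
\end{prop}

\begin{prf}
Choose $y_g\in Y_g$ over $s(g)$. By \eqref{sf} and (Y2) there is a
multiplication with $y_gy_h=f(g,h)\cdot y_{gh}$. Then \eqref{rule} gives
\[
y_g(y_hy_l)=\bigl({}^{s(g)}\!f(h,l)\,f(g,hl)\bigr)\cdot y_{ghl},\qquad
(y_gy_h)y_l=\bigl(f(g,h)\,f(gh,l)\bigr)\cdot y_{ghl},
\]
so the associator is $\kappa$. The rest follows from
Propositions~\ref{lifts} and~\ref{assoc}.
\end{prf}

We can now prove the main theorem of \cite{BM}.

\begin{Theo}\label{main}
A morphism of groups $\theta\colon\Phi\to\pi_0X$ has a simply connected
realisation if and only if
\[ k({\cal M},\theta)=0\quad\text{in } H^3_\theta(\Phi,\pi_1(X,e)). \]
In that case the isomorphism classes of simply connected realisations
are in bijection with $H^2_\theta(\Phi,\pi_1(X,e))$.
\end{Theo}

\begin{prf}
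By (Y3) and Proposition~\ref{group}, these realisations are, up to
isomorphism, just the associative multiplications on $Y$. Fix a
multiplication, with associator $k$. Every multiplication is some $*_c$,
and $*_c$ is associative if and only if $k+\delta c=0$. Since $k$
represents $k({\cal M},\theta)$, this proves the first statement.

Suppose now that the fixed multiplication is associative. Then $*_c$ is
associative if and only if $c$ is a cocycle. By $(\star)$, the
homeomorphisms of $Y$ over $X$ which preserve each $Y_g$ are exactly the
maps $u(y)=b(g)\cdot y$, with $b$ a 1-cochain. By \eqref{rule},
\begin{align*}
u(y*_cz)&=\bigl(b(gh)+c(g,h)\bigr)\cdot(yz),\\
u(y)*_{c'}u(z)&=\bigl(c'(g,h)+b(g)+g\,b(h)\bigr)\cdot(yz).
\end{align*}
Thus $u$ is an isomorphism $(Y,*_c)\to(Y,*_{c'})$ if and only if
$c-c'=\delta b$. So $c\mapsto(Y,*_c)$ induces the required bijection.
\end{prf}

The case $\theta={\rm id}$ is Taylor's theorem \cite{Ta2}.

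\begin{cor}
The disjoint union of the universal covers of the components of $X$
admits a topological group structure for which the projection is a
morphism if and only if $k({\cal M},{\rm id})=0$ in
$H^3(\pi_0X,\pi_1(X,e))$.
\end{cor}

As observed in \cite[Corollary 5.6]{BM}, one may instead take for
$\theta$ a surjection from a free group, whose third cohomology
vanishes.

\begin{cor}
There is always a surjective covering morphism onto $X$ from a simply
connected topological group.
\end{cor}

\section{Coverings with a given fundamental group}

To treat other coverings we need only change the space $Y$. For $N$
invariant under all of $\pi_0X$, the existence part of the next result
is \cite[Theorem 6.3]{BM}.

\begin{Theo}\label{general}
Let $\theta\colon\Phi\to\pi_0X$ be a morphism of groups and let $N$ be a
$\Phi$-submodule of $A=\pi_1(X,e)$. Then $\theta$ has a realisation with
$p_*\pi_1(\tilde X,\tilde e)=N$, where $\tilde e$ is the identity, if and
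only if $k({\cal M},\theta)$ has image zero in $H^3_\theta(\Phi,A/N)$.
In that case the isomorphism classes of such realisations are in
bijection with $H^2_\theta(\Phi,A/N)$.
\end{Theo}

\begin{prf}
Write $Nx\subseteq\pi_1(X,x)$ for the right translate of $N$ by $x$. Let
$Y_g$ now be the connected covering of $\theta(g)$ belonging to the
subgroup $Ns(g)$, and let $Y$ be the disjoint union of the $Y_g$. We
check (Y1)--(Y3), with $A/N$ in place of $A$ and with the realisations
of the statement in place of the simply connected ones.

By Proposition~\ref{action}, the base point of $Y_g$ has stabiliser $N$.
By the uniqueness of lifts, an element of $A$ which fixes one point of
$Y_g$ fixes them all. So every $y\in Y$ has stabiliser $N$. This gives
(Y1), and also
\begin{equation}\label{char}
p_*\pi_1(Y,y)=Np(y)\qquad(y\in Y).
\end{equation}

Let $y\in Y_g$ and $z\in Y_h$ lie over $x$ and $x'$. The image of
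$\pi_1(Y_g\times Y_h,(y,z))$ under the map in (Y2) is generated by
$Nxx'$ and $xNx'=(gN)xx'$. As $gN=N$, this image is $Nxx'$, and (Y2)
follows from \eqref{char} and (C2).

If $\tilde X$ is a realisation with $p_*\pi_1(\tilde X,\tilde e)=N$, then
right translation in $\tilde X$ shows that
$p_*\pi_1(\tilde X,\tilde x)=Np(\tilde x)$ for all $\tilde x$. Taking
$\tilde x$ over $s(g)$ in the component $\alpha^{-1}(g)$, we get (Y3)
from (C3). Conversely, by \eqref{char}, any realisation carried by $Y$
has the required fundamental group.

The proofs in sections 2 and 3 used only Proposition~\ref{action} and
(Y1)--(Y3). They therefore apply as they stand to cochains with values
in $A/N$, the associator in Proposition~\ref{identify} being now
$\kappa$ reduced modulo $N$.
\end{prf}

\begin{example}{\em
The obstruction may be computed from any convenient lift of the
multiplication. We illustrate this with two groups considered by
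Taylor~\cite{Ta2}. For $\varepsilon\in\{0,1\}$, let $X$ be obtained from
the circle by adjoining an element $j$ with
$je^{2\pi it}j^{-1}=e^{-2\pi it}$ and $j^2=(-1)^\varepsilon$. Thus $X$ is
$O(2)$ if $\varepsilon=0$, and a group of unit quaternions if
$\varepsilon=1$. Take $\theta={\rm id}$, so that $\Phi=\{0,1\}$ acts on
$A=\mathbb Z$ by sign. Then $Y=\mathbb R\times\{0,1\}$ with
$p(t,g)=e^{2\pi it}j^g$, and one multiplication is
\[
(t,g)(r,h)=\bigl(t+(-1)^gr+\tfrac12\varepsilon gh,\ g+h\bmod 2\bigr),
\]
where $gh$ is now the product of integers. Its associator is
$k(g,h,l)=-\varepsilon ghl$. For $\varepsilon=0$ we already have a
group. For $\varepsilon=1$ the integer $k(1,1,1)+k(1,0,1)$ is odd,
whereas
\[ \delta c(1,1,1)+\delta c(1,0,1)=-2c(1,1)-2c(0,1) \]
is even for every $c$. In this case no multiplication on $Y$ is
associative.}
\end{example}

\end{document}
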